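# Robust Aggregation of Information under Causal Diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** An agent knows each of her information sources in isolation, and knows which hidden, conditionally independent origins each source can draw on. She knows nothing else about their correlation and maximizes her worst-case payoff. For every such diagram and arbitrary sources, I determine the exponent of her loss up to universal constant factors. It is the least total information that the origins must carry in order to explain the sources. Up to such factors, a linear program computes this exponent and an additive score attains it. This yields a necessary and sufficient condition for the wisdom of crowds. With normal sources the exponent is exact, and keeping only an independent set of sources is always optimal precisely when the diagram is perfect.

## 1 Introduction

People who take advice often know what their advisers have read, but not how they used it. They know who shares a laboratory or a data vendor without knowing the joint distribution of the advice. This paper asks what such knowledge is worth.

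De Oliveira, Ishii, and Lin (2026) solve the case in which every correlation is possible. With two states and two actions, the agent can do no better than follow her best source. Assuming that the sources have a common origin does not help, since it excludes no correlation. They leave open the problem in which a causal diagram restricts the correlations.

Such restrictions can change the answer completely. Suppose that 45 doctors each diagnose one of two equally likely diseases, with accuracy 80% under either disease. The doctors consult files that are independent given the disease.

| Access to files | Worst-case error of the best rule |
|---|---|
| One file, read by everyone | 20% |
| One file for each pair of doctors | below 0.7% |
| One file for each doctor | below 0.005% |

In the second row any two doctors might always agree, so no two can be treated as independent. Yet an inequality of Finner (1992) bounds the error of majority rule by $0.8^{45/2}$.

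Bounds of this kind give sufficient conditions for learning. They do not say when learning is impossible, and for heterogeneous sources they can miss almost all of the available information. The difficulty is that the joint distributions allowed by a diagram form a nonconvex set with no tractable general description.

My main result compares the agent's problem with a simpler one. An *explanation* assigns an experiment to each origin so that every source is a garbling of the origins it reads. Let $\beta$ be the least total Bhattacharyya distance of an explanation. **Theorem 1** shows that the minimax probability of misidentifying a binary state satisfies
$$\tfrac14e^{-2\beta}\le \mathrm{Err}\le\tfrac12e^{-c\beta}.$$
The constant $c>0$ does not depend on the diagram, the sources, or their number. **Theorem 2** computes $\beta$, up to universal factors, by linear programming. **Theorem 3** extends the bounds to more states and actions.

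It follows that the agent can learn the state exactly when, in every explanation, an observer of all the origins could. **Theorem 4** shows that with normal sources, discarding all but an independent set is always optimal exactly for perfect diagrams.

Section 2 presents the model and Section 3 the preliminaries. Sections 4 and 5 treat binary and general states. Section 6 draws behavioral implications, Section 7 discusses scope, and Section 8 concludes. The longer proofs are in the appendix.

**Related Literature:** The closest paper is de Oliveira, Ishii, and Lin (2026), whose model is the case of one origin. Other work on aggregation under ambiguous information includes Arieli, Babichenko, and Smorodinsky (2018), Levy and Razin (2022), and Arieli et al. (2025). Dietrich and List (2004) show that common evidence limits jury theorems. For independent sources, the learning criterion below reduces to that of Kakutani (1948).

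Steudel and Ay (2015) and Kela et al. (2017) study testable implications of hidden common causes. Gavinsky et al. (2015) and Wang, Guo, and Ramon (2014) prove tail bounds for functions of overlapping sets of independent variables. The latter paper interprets the fractional packing number as an effective sample size, and contains the pairwise diagram above. Discounting evidence by fractional weights also underlies covariance intersection (Julier and Uhlmann, 1997). Lemma 2 belongs to this tradition. The new ingredients are a concentration inequality in which signals of different strengths can each use an origin's full capacity, and a matching construction for Nature.

The appendix borrows two standard devices: Maurey's random sampling (Pisier, 1981), and the use of Brownian representations in entropy inequalities (see Lehec, 2013).

## 2 Model

There are finite sets of states $\Theta$ and actions $A$, and a prior-weighted utility $u(\theta,a)$. The agent observes $m$ sources $P_j:\Theta\to\Delta(Y_j)$. Signal spaces may be finite or, more generally, standard Borel.

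A **diagram** consists of a finite set $O$ of origins and, for each source $j$, a nonempty set $N_j\subseteq O$ of origins that it reads.

**Definition 1.** A joint experiment $P:\Theta\to\Delta(Y_1\times\dots\times Y_m)$ is **consistent** if its marginals are $P_1,\dots,P_m$ and, in each state, the signals can be written as $y_j=f_j(U_{N_j})$ for independent random variables $(U_o)_{o\in O}$.

The functions and the laws of the $U_o$ are arbitrary and may depend on the state. Private noise is included, since it can be stored in one of the source's origins. In particular, the conditionally independent joint experiment is consistent.

Let $\mathcal J$ be the set of consistent experiments. The agent's value is
$$V=\sup_\sigma\inf_{P\in\mathcal J}\sum_\theta\int u(\theta,\sigma(\mathbf y))\,P(d\mathbf y\mid\theta),$$
where $\sigma$ maps signal profiles to mixed actions. A strategy attaining $V$ is **robustly optimal**. When she must guess one of two equally likely states, $\mathrm{Err}$ denotes her minimax probability of error.

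Throughout, $c$ and $C$ are positive universal constants that may change between lines, and $a\lesssim b$ means $a\le Cb$.

## 3 Preliminaries

### 3.1 Binary Experiments

Let $\Theta=\{0,1\}$. For an experiment with laws $P^0,P^1$, put
$$R=\frac{P^0+P^1}{2},\qquad \ell=\frac{d(P^1-P^0)}{d(P^1+P^0)}\in[-1,1].$$
I call $\ell$ the **bias** of the signal. The **Bhattacharyya distance** is
$$B(P)=-\log\int\sqrt{dP^0\,dP^1}=-\log\mathbb E_R\sqrt{1-\ell^2}.$$
It adds over independent experiments and does not increase under garbling. The bound $\sqrt{1-x}\le1-x/2$ and Cauchy–Schwarz give
$$B(P)\ge\tfrac12\mathbb E_R\ell^2,\qquad \int\min(dP^0,dP^1)=1-\mathbb E_R|\ell|\ge\tfrac12e^{-2B(P)}.\tag{1}$$

By Blackwell (1953), $P$ is a garbling of $Q$ if and only if their biases are ranked in the convex order, that is,
$$\mathbb E(\pm\ell_Q-t)_+\ge\mathbb E(\pm\ell_P-t)_+\quad\text{for both signs and all }t\in[0,1].\tag{2}$$
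Each expectation is under that experiment's own $R$.

### 3.2 Packings

Nonnegative weights $x_i$ on sets $N_i\subseteq O$ form a **packing** if $\sum_{i:o\in N_i}x_i\le1$ for every origin $o$. For $r\in\mathbb R_+^O$, write $r(N)=\sum_{o\in N}r_o$. For $w\in\mathbb R^m_+$, linear programming duality gives
$$\operatorname{pack}(w):=\max_{x\text{ a packing}}\sum_jx_jw_j=\min\{r(O):r\ge0,\ r(N_j)\ge w_j\text{ for all }j\}.$$

Let $U=(U_o)$ have product law $\mu$, and let $f_i$ depend only on $U_{N_i}$. Finner's (1992) inequality states that, for every packing $x$,
$$\log\mathbb E\exp\Big(\sum_ix_if_i\Big)\le\sum_ix_i\log\mathbb Ee^{f_i}.\tag{3}$$

Write $\mathrm{KL}(\nu)$ for the relative entropy of $\nu$ with respect to $\mu$, and $\mathrm{KL}_N(\nu)$ for that of their marginals on $N$. Only measures $\nu$ of finite relative entropy are considered. The Gibbs principle says that $\log\mathbb Ee^f=\sup_\nu\{\mathbb E_\nu f-\mathrm{KL}(\nu)\}$. Three standard consequences of (3) are
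$$\mathbb E_\nu\sum_ix_if_i\le\mathrm{KL}(\nu)+\sum_ix_i\,\mathbb E(e^{f_i}-1),\tag{4}$$
$$\sum_ix_i\,\mathrm{KL}_{N_i}(\nu)\le\mathrm{KL}(\nu),\tag{5}$$
$$\operatorname{Var}\Big(\sum_ix_if_i\Big)\le\sum_ix_i\operatorname{Var}f_i.\tag{6}$$
The Gibbs principle gives (4). Taking $f_i$ to be the marginal log-density gives (5), which is Shearer's inequality. Expanding (3) to second order gives (6).

### 3.3 Nature's Explanations

**Definition 2.** An **explanation** is a family of experiments $(Q_o)_{o\in O}$ such that each $P_j$ is a garbling of the independent product $\bigotimes_{o\in N_j}Q_o$. With two states, let
$$\beta=\inf_{\text{explanations}}\sum_oB(Q_o).$$

With one origin, $\beta$ is the Bhattacharyya distance of the Blackwell supremum of the sources.

A **score** is a function $S(\mathbf y)$, possibly taking infinite values. It is **additive** if $S=\sum_js_j(y_j)$. It **separates at level $\kappa$** if, under every consistent experiment,
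$$\mathbb E[e^{S}\mid\theta=0]\le e^{-\kappa}\quad\text{and}\quad\mathbb E[e^{-S}\mid\theta=1]\le e^{-\kappa}.$$

**Lemma 1.** $\mathrm{Err}\ge\frac14e^{-2\beta}$. *If a score separates at level $\kappa$, then $\kappa\le\beta$ and $\mathrm{Err}\le\frac12e^{-\kappa}$.*

*Proof.* Given an explanation, draw the origins' signals and apply the garblings independently. This produces a consistent $P$ with $B(P)\le\sum_oB(Q_o)$. The first claim follows from (1). By Cauchy–Schwarz,
$$e^{-B(P)}\le\big(\mathbb E[e^S\mid0]\;\mathbb E[e^{-S}\mid1]\big)^{1/2},$$
so $\kappa\le\beta$. Finally, guess state 1 with probability $e^S/(e^S+e^{-S})$. This probability is at most $e^S/2$, and its complement is at most $e^{-S}/2$. ∎

## 4 Binary State Environment

### 4.1 The Robust Exponent

Explanations are a special class of strategies for Nature, and $\beta$ charges her for all the information in the origins, including what the sources never reveal. Additive scores are a special class of strategies for the agent. Together, these restrictions cost only a constant factor.

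**Theorem 1.** *There is a universal $c>0$ such that, for every diagram and all sources, some additive score separates at level $c\beta$. No score separates at a level above $\beta$. In particular,*
$$\tfrac14e^{-2\beta}\le\mathrm{Err}\le\tfrac12e^{-c\beta}.$$

If some $B(P_j)$ is infinite, that source reveals the state and the theorem is immediate. Assume henceforth that each $B_j:=B(P_j)$ is finite.

### 4.2 A Linear Program

A first candidate for the exponent is
$$\alpha=\operatorname{pack}(B_1,\dots,B_m).$$

**Lemma 2.** *If the packing $x$ attains $\alpha$, the score $\frac12\sum_jx_j\log(dP_j^1/dP_j^0)$ separates at level $\alpha$.*

*Proof.* Apply (3) in each state. Profiles containing both $+\infty$ and $-\infty$ have probability zero. ∎

Section 6.3 shows that $\alpha$ can tend to zero while $\beta$ tends to infinity. To find what is missing, sort each source's signals by strength. For $k=0,1,\dots$, a signal has **scale** $k$ if it lies in
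$$Y_{jk}=\{2^{-k-1}<|\ell_j|\le2^{-k}\}.$$
Let $p_{jk}=R_j(Y_{jk})$ and $\pi(p)=p\log(e/p)$. Define
$$\Psi=\sup_z\sum_{j,k}z_{jk}\,p_{jk}\,4^{-k}.$$
The supremum is over finitely supported $z\ge0$, indexed by the pairs with $p_{jk}>0$, such that for every origin $o$,
$$\sum_{j:o\in N_j}z_{jk}\le1\ \text{ for each }k,\qquad\sum_{j:o\in N_j}\sum_kz_{jk}\,\pi(p_{jk})\le1.\tag{7}$$

Each scale thus has its own unit budget at each origin. The scales also share one budget, to which rare signals contribute little.

**Theorem 2.** *For every diagram and all sources, $c(\alpha+\Psi)\le\beta\le C(\alpha+\Psi)$.*

### 4.3 Proof of the Theorems

Two propositions are needed. The first turns dual solutions of the programs into an explanation.

**Proposition 1.** $\beta\lesssim\alpha+\Psi$.

*Proof.* See Appendix A.1. ∎

The second shows that weights satisfying (7) give Gaussian concentration, however the sources use their origins.

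**Proposition 2.** *Let $(U_o)$ be independent. Consider finitely many items $i$, each with a nonempty set $N_i\subseteq O$, an integer $k_i\ge0$, a sign $s_i$, a weight $z_i\ge0$, and an event $F_i$ of probability $p_i>0$ determined by $U_{N_i}$. Suppose that*

*(a) for each $k$, the weights $(z_i)_{k_i=k}$ form a packing;*

*(b) the weights $(z_i\pi(p_i))_i$ form a packing.*

*Let $T=\sum_is_iz_i2^{-k_i}(\mathbf 1_{F_i}-p_i)$ and $W=\sum_iz_ip_i4^{-k_i}$. Then $\mathbb Ee^{\lambda T}\le e^{C\lambda^2W}$ for $|\lambda|\le c$.*

*Proof.* See Appendices A.2 and A.3. ∎

Applying (3) scale by scale would lose a factor of the number of scales. Proposition 2 removes that factor.

*Proof of Theorems 1 and 2.* Choose $z$ satisfying (7) with objective value $W\ge\Psi/2$, and set
$$T(\mathbf y)=\sum_{j,k}z_{jk}2^{-k}\operatorname{sign}(\ell_j(y_j))\,\mathbf 1\{y_j\in Y_{jk}\}.$$
Its means $t_0,t_1$ in the two states depend only on the marginals, and
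$$t_1-t_0=\sum_{j,k}z_{jk}2^{-k}\cdot2\,\mathbb E_{R_j}\big[|\ell_j|\mathbf 1_{Y_{jk}}\big]\ge W.$$

Fix a state $\theta$ and a consistent experiment. Split each $Y_{jk}$ into two events according to the sign of $\ell_j$, discarding null events. Their probabilities sum to at most $2p_{jk}$. Since $\pi$ is increasing and concave on $[0,1]$, each has $\pi$-value at most $2\pi(p_{jk})$. Hence the weights $z_{jk}/4$ satisfy (a) and (b), and
$$\mathbb E\big[e^{\lambda(T-t_\theta)}\mid\theta\big]\le e^{C\lambda^2W}\qquad(|\lambda|\le c).$$

The additive score $S=\lambda\big(T-\frac{t_0+t_1}2\big)$ therefore separates at level $(\lambda/2-C\lambda^2)W$. For a small universal $\lambda>0$, this is at least $c\Psi$.

Take the better of this score and that of Lemma 2. It separates at level $c(\alpha+\Psi)$. Lemma 1 and Proposition 1 now give both theorems. ∎

## 5 General-State Decision Problems

Suppose each state $\theta$ has a unique optimal action $a_\theta$. Two states **conflict** if their optimal actions differ, and I assume that some pair does. Let $\beta_*$ be the smallest value of $\beta$ obtained by restricting the sources to a conflicting pair.

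Let $\overline V=\sum_\theta u(\theta,a_\theta)$ be the full-information value, and put $d(\theta,a)=u(\theta,a_\theta)-u(\theta,a)$. Define
$$\underline d=\min_{\theta,\theta'\text{ conflict}}\ \min_a\,[d(\theta,a)+d(\theta',a)]>0,\qquad\overline d=\sum_\theta\max_ad(\theta,a).$$

**Theorem 3.** *For every diagram and all sources,*
$$\tfrac12\,\underline d\,e^{-2\beta_*}\le\overline V-V\le(|\Theta|-1)\,\overline d\,e^{-c\beta_*}.$$

*Proof.* Consistency is imposed state by state. Nature can therefore use an explanation on a conflicting pair attaining $\beta_*$, and independent signals in the other states. Any strategy loses at least $\underline d$ times the overlap of the two laws. The lower bound follows from (1).

For the upper bound, compare each conflicting pair by the sign of its score from Theorem 1, with no winner at a tie. If some state beats every state it conflicts with, take its optimal action. Otherwise take any action. All such winners have the same optimal action. By Markov's inequality, the true state fails to be a winner with probability at most $(|\Theta|-1)e^{-c\beta_*}$. ∎

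## 6 Behavioral Implications

### 6.1 The Wisdom of Crowds

**Corollary 1.** *Along any sequence of diagrams and binary-state sources, the following are equivalent.*

1. $\mathrm{Err}\to0$.
2. *For every sequence of consistent experiments, a Bayesian who knows the experiment has vanishing error.*
3. *For every sequence of explanations, a Bayesian who knows the explanation and observes all the origins has vanishing error.*
4. $\alpha+\Psi\to\infty$.

*Proof.* Clearly 1 implies 2. The sources garble the origins, so 2 implies 3. By inequality (1), statement 3 forces $\beta\to\infty$, and Theorem 2 gives 4. Theorems 1 and 2 show that 4 implies 1. ∎

### 6.2 Ignoring Information

Call two sources **adjacent** if they share an origin. Pairwise nonadjacent sources are conditionally independent under every consistent experiment. An **independent-set strategy** selects such a set, best responds to it, and ignores the other sources. With one origin, it uses a single source.

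A graph is perfect if the chromatic and clique numbers agree in every induced subgraph. Call the diagram **perfect** if its adjacency graph is perfect and every clique of sources has a common origin. One example is a diagram in which origins are dates and each source reads an interval of dates. The pairwise diagram of the introduction is not perfect. By Chvátal (1975), building on work of Fulkerson and Lovász, the polytope of packings has only integral vertices if and only if the diagram is perfect.

**Theorem 4.** *Let $\Theta\subset\mathbb R$, and let source $j$ be normal with mean $\theta$ and precision $\tau_j$. Put $\tau^*=\operatorname{pack}(\tau)$.*

*(i) For $\Theta=\{0,1\}$, we have $\beta=\tau^*/8$ and $\Phi(-\sqrt{\tau^*}/2)\le\mathrm{Err}\le\frac12e^{-\tau^*/8}$, where $\Phi$ is the standard normal distribution function.*

*(ii) The diagram is perfect if and only if, for all precisions and all decision problems, some independent-set strategy is robustly optimal.*

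Nature is not restricted to jointly normal signals here.

*Proof.* Take $r\ge0$ with $r(N_j)\ge\tau_j$ for all $j$ and $r(O)=\tau^*$. Normal origins with precisions $r_o$ form an explanation. Hence $V$ is at most the value of one normal signal of precision $\tau^*$.

For $\Theta=\{0,1\}$, a normal signal of precision $v$ has $B=v/8$. So $\beta\le\tau^*/8=\alpha$, and Lemmas 1 and 2 give (i).

If the diagram is perfect, an integral packing attains $\tau^*$. This packing is an independent set of total precision $\tau^*$, so it attains the upper bound on $V$.

Otherwise the polytope of packings is strictly larger than the convex hull of its integral points. Both sets are downward closed in $\mathbb R^m_+$, so a positive vector $\tau$ separates them. That is, every independent set has total precision at most some $\tau'<\tau^*$. Multiply all precisions by $t$. In the guessing problem, every independent-set strategy has error at least $e^{-t\tau'/8-o(t)}$. By (i), this is suboptimal for large $t$. ∎

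### 6.3 Specialized Sources

When no signal is rare, the weighted likelihood score of Lemma 2 already attains the right order.

**Corollary 2.** *If the signal spaces are finite and $R_j(y)\ge\eta>0$ for all $j$ and $y$, then $\alpha\le\beta\le C\alpha/\eta$.*

*Proof.* If $z$ satisfies (7), then $x_j=\eta\sum_kz_{jk}$ is a packing. By (1), $p_{jk}4^{-k}\le8B_j$. Thus $\Psi\le8\alpha/\eta$, and Proposition 1 gives the upper bound. The lower bound follows from Lemmas 1 and 2. ∎

With rare signals, the agent may need many sources from the same origin.

**Example.** There are $n$ origins, each read by its own $K$ sources. The $k$th source at an origin has bias $\pm2^{-k}$ with total probability $p_k=4^{k-K}/16$, and bias zero otherwise. Put $h=4^{-K}/16$ and $n=\lceil1/(h\sqrt K)\rceil$, and let $K\to\infty$.

Every source has $B_j\le h$, so $\alpha\le nh\to0$. Any fixed selection of one source per origin is asymptotically worthless. But $\sum_k\pi(p_k)<1$, so $z\equiv1$ satisfies (7) and $\Psi\ge nKh\ge\sqrt K$. Using all the sources, the agent learns the state.

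## 7 Discussion

### 7.1 General Causal Graphs

Consider a directed acyclic graph in which each node depends on its parents, the state, and its own independent noise. Let the origins be the nodes, and let $N_j$ consist of signal $j$ and its ancestors. Every model on the graph with the given marginals is consistent in the sense of Definition 1. All the guarantees for the agent therefore apply.

Suppose in addition that observed signals have no children and that hidden nodes have unrestricted ranges. Hidden nodes can then pass on everything they receive, so the two sets of models coincide and the converse bounds apply too. I do not claim the converse bounds when observed signals influence other nodes, since a coarse signal may be unable to transmit an explanation.

### 7.2 Exact Values

For arbitrary sources, the results determine the exponent up to constant factors, which I have not optimized. They do not give the exact value $V$. They also do not cover knowledge of the joint distributions of overlapping groups of sources, another extension raised by de Oliveira, Ishii, and Lin (2026).

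## 8 Conclusion

Up to universal factors in the exponent, what an agent can guarantee under a causal diagram is determined by the least informative origins that could explain her sources. An additive score secures this guarantee without any model of how the sources use their origins. Whether she should ignore information depends on the diagram, and in some diagrams she learns the state although no two of her sources are known to be independent.

## A Appendix

### A.1 Proof of Proposition 1

**Dual solutions.** Choose $r\ge0$ with $r(N_j)\ge B_j$ for all $j$ and $r(O)=\alpha$. Fix an integer $n$ and restrict the program for $\Psi$ to scales $k\le n$. Duality gives $c_{ko},g_o\ge0$, of total sum at most $\Psi$, such that
$$c_k(N_j)+\pi(p_{jk})\,g(N_j)\ge p_{jk}4^{-k}\qquad(k\le n).$$
Set $c_{ko}=0$ for $k>n$, and add $4^{-n}$ to every $g_o$. Then every pair $(j,k)$, including those with $k>n$, satisfies at least one of
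$$\text{(P)}\quad2\cdot4^kc_k(N_j)\ge p_{jk},\qquad\qquad\text{(G)}\quad p_{jk}\le e\cdot\exp\Big(-\frac{4^{-k}}{2g(N_j)}\Big).$$
Assign each pair one type whose condition it satisfies.

**The origins.** Let $\Lambda=128$ and $C_0=100\Lambda^2$. Origin $o$ emits three conditionally independent components:

1. A signal that reveals the state with probability $1-e^{-C_0r_o}$ and is otherwise blank.
2. For each $k\ge8$, a Poisson number, with mean $2\cdot4^kc_{ko}$, of independent binary signals labelled $k$. Each matches the state with probability $(1+\Lambda2^{-k})/2$.
3. A normal signal with mean $\theta$ and precision $C_0g_o$.

A Poisson number, with mean $\lambda$, of binary signals of bias $\pm b$ has $B=\lambda(1-\sqrt{1-b^2})\le\lambda b^2$. Hence
$$\sum_oB(Q_o)\le C_0r(O)+2\Lambda^2\sum_kc_k(O)+\tfrac18C_0g(O)\lesssim\alpha+\Psi+|O|4^{-n}.$$
Since $n$ is arbitrary, it remains to show that these origins form an explanation.

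Fix $j$ and drop it from $p_{jk}$. Let $q=\sum_{k\le7}p_k$. For $t\in[0,1]$,
$$\mathbb E(|\ell_j|-t)_+\le q(1-t)+\varphi_{\mathrm P}(t)+\varphi_{\mathrm G}(t),\tag{8}$$
where $\varphi_{\mathrm P}$ and $\varphi_{\mathrm G}$ sum $p_k(2^{-k}-t)_+$ over the scales $k\ge8$ of the indicated type.

For each of the three terms in (8), I construct a garbling of the origins in $N_j$ whose bias $\ell$ is symmetric and for which $\mathbb E(\ell-t)_+$ is at least three times that term. The origins dominate all three garblings, so (2) then shows that they dominate $P_j$.

**First term.** The origins in $N_j$ reveal the state with probability $s\ge1-e^{-C_0B_j}$. This gives $\mathbb E(\ell-t)_+=s(1-t)/2$. By (1), $B_j\ge q/(8\Lambda^2)$. If $q\le1/12$, then $s\ge1-e^{-12q}\ge6q$, as required.

If $q>1/12$, this component alone dominates $P_j$. Indeed, $C_0B_j\ge2B_j+1$, so $s\ge\mathbb E|\ell_j|$ by (1). Since $\ell_j$ has mean zero, $\mathbb E(\pm\ell_j-t)_+\le(1-t)\mathbb E|\ell_j|/2$, and (2) applies.

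**Second term.** By (P), the binary signals of each type-P scale $k\ge8$ can be thinned to a Poisson number with mean exactly $p_k$. Discard all other signals, and report one survivor at random, with its label, if there is one. The total mean is at most 1, so the report has label $k$ with probability at least $(1-e^{-1})p_k\ge p_k/2$. Thus
$$\mathbb E(\ell-t)_+\ge\tfrac14\sum_{k\ge8\text{ of type P}}p_k(\Lambda2^{-k}-t)_+\ge\tfrac\Lambda4\,\varphi_{\mathrm P}(t).$$

**Third term.** Put $G=g(N_j)$. Let $F(s)$ be the sum of $p_k$ over the type-G scales $k\ge8$ with $2^{-k}>s$. Then
$$F(s)\le3e^{-s^2/(2G)}.$$
For $s^2\le2G$, this follows from $F\le1$. Otherwise (G) gives $F(s)\le e\sum_{i\ge0}e^{-4^is^2/(2G)}$, which implies the bound.

The normal components in $N_j$ have total precision $v=C_0G$. In state 1, their log-likelihood ratio $L$ is $N(v/2,v)$, and $\ell=\tanh(L/2)$. Use $2\operatorname{artanh}x\le4x$ on $[0,\frac12]$ and $1-\Phi(x)\ge\frac14e^{-x^2}$ for $x\ge0$. For $0<s<2^{-8}$, these give
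$$R(\ell>\Lambda s)\ge\tfrac18e^{-16\Lambda^2s^2/v}\ge F(s)/24.$$
Therefore, for $t<2^{-8}$,
$$\mathbb E(\ell-t)_+\ge\Lambda\int_t^{2^{-8}}R(\ell>\Lambda s)\,ds\ge\tfrac{\Lambda}{24}\,\varphi_{\mathrm G}(t)\ge3\varphi_{\mathrm G}(t).$$
For larger $t$, $\varphi_{\mathrm G}(t)=0$. ∎

### A.2 A Change-of-Measure Lemma

Label the origins $1,\dots,n$ and work in the Hilbert space $L^2[0,n]$. For $S\subseteq O$, let $\Pi_S$ be multiplication by the indicator of $\bigcup_{o\in S}(o-1,o]$. Let $\mathbb E_S$ be conditional expectation given $U_S$ under $\mu$. For any packing $x$,
$$\Big\|\sum_ix_i\Pi_{N_i}h_i\Big\|^2\le\sum_ix_i\|\Pi_{N_i}h_i\|^2,\qquad\sum_ix_i\|\Pi_{N_i}h\|^2\le\|h\|^2.\tag{9}$$
The first inequality is Cauchy–Schwarz at each point. The second is the case $D(S)=\|\Pi_Sh\|^2$ of the bound $\sum_ix_iD(N_i)\le D(O)$, valid for every nonnegative additive set function $D$.

**Lemma 3.** *Let the weights $z_i$ satisfy condition (a) of Proposition 2. Let $\xi_i=\Pi_{N_i}\xi_i$ be nonnegative random elements of $L^2[0,n]$, with $\xi_i$ determined by $U_{N_i}$. For $b>0$, put*
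$$Z=\sum_iz_i\xi_i,\qquad w=\sum_iz_i\,\mathbb E\Big[\|\xi_i\|^2\exp\big(4^{k_i}\|\xi_i\|^2/b^2\big)\Big].$$
*Then, for every $\nu$,*
$$\mathbb E_\nu\|Z\|^2\lesssim\mathbb E\|Z\|^2+w+b^2\,\mathrm{KL}(\nu).$$

*Proof.* By scaling, take $b=1$. Write $K=\mathrm{KL}(\nu)$, $\varepsilon_k=2^{-k/2}$, and $I_k=\{i:k_i=k\}$.

**Step 1: truncation.** For $i\in I_k$, let $\xi_i'=\xi_i\mathbf 1\{\|\xi_i\|>\varepsilon_k\}$ and $f_i=4^k\|\xi_i'\|^2/2$. When nonzero, $f_i$ exceeds $2^{k-1}$, so $e^{f_i}-1\le f_ie^{2f_i}e^{-2^{k-1}}$. By (9) and (4),
$$\mathbb E_\nu\Big\|\sum_{i\in I_k}z_i\xi'_i\Big\|^2\le2\cdot4^{-k}K+e^{-2^{k-1}}w.$$
Summing square roots over $k$ gives $\mathbb E_\nu\|\sum_iz_i\xi_i'\|^2\lesssim K+w$. By nonnegativity, removing the $\xi'_i$ does not increase $\mathbb E\|Z\|^2$ or $w$. We may therefore assume $\|\xi_i\|\le\varepsilon_{k_i}$.

**Step 2: the best constant.** Define the additive set function
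$$D(S)=\mathbb E\|\Pi_SZ\|^2+\sum_iz_i\,\mathbb E\|\Pi_S\xi_i\|^2.$$
Let $\rho\ge1$ be the least constant such that
$$\mathbb E_\nu\|\Pi_SZ\|^2\le\rho\,\big(D(S)+\mathrm{KL}(\nu)\big)\quad\text{for all }S\text{ and }\nu.\tag{10}$$
It suffices to show that $\rho$ is finite and $\rho\lesssim\sqrt\rho$.

Fix $S$ and $\nu$. From now on, write $\xi_i$ and $Z$ for $\Pi_S\xi_i$ and $\Pi_SZ$. Put
$$M=D(S)+K,\qquad Z_k=\sum_{i\in I_k}z_i\xi_i,\qquad V_k=\sum_{i\in I_k}z_i\|\xi_i\|^2.$$
Since $e^x-1\le2x$ on $[0,1]$, (9) and (4) give
$$\|Z_k\|^2\le V_k,\qquad\mathbb E_\nu V_k\le2M.\tag{11}$$
There are finitely many scales, so $\rho$ is finite.

**Step 3: sampling.** Fix $k\le l$ and write $\varepsilon=\varepsilon_l$. Independently of $U$, sample each $i\in I_k$ independently with probability $\varepsilon z_i$. Let $\widetilde{\mathbb E}$ denote the average over the sample. Set
$$\Omega=\bigcup_{i\text{ sampled}}N_i,\qquad\widehat Z=\varepsilon^{-1}\sum_{i\text{ sampled}}\xi_i.$$
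Each origin lies in $\Omega$ with probability at most $\varepsilon$. Also,
$$\widetilde{\mathbb E}\widehat Z=Z_k,\qquad\widetilde{\mathbb E}\|\widehat Z\|^2\le\|Z_k\|^2+V_k/\varepsilon\le2V_k/\varepsilon.$$

The law of $\Omega$ given that $i$ is sampled is the unconditional law of $\Omega\cup N_i$. With $\Delta_i=\Pi_{N_i}(\mathbb E_{\Omega\cup N_i}-\mathbb E_{N_i})$, we thus have the identity
$$\langle Z_k,Z_l\rangle=\widetilde{\mathbb E}\langle\widehat Z,Z_l-\mathbb E_\Omega Z_l\rangle+\widetilde{\mathbb E}\sum_{i\in I_k}z_i\langle\xi_i,\Delta_iZ_l\rangle+\sum_{i\in I_k}z_i\langle\xi_i,\mathbb E_{N_i}Z_l\rangle.\tag{12}$$

**Step 4: the first term of (12).** Fix the sample and condition on $U_\Omega$. Then $\widehat Z$ is fixed and the other origins remain independent. For $j\in I_l$, the variable $\langle\widehat Z,\xi_j\rangle$ lies in $[0,\varepsilon\|\Pi_{N_j}\widehat Z\|]$. Hoeffding's lemma, (3), and (9) give, for $t>0$,
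$$\mathbb E\exp\Big(t\langle\widehat Z,Z_l-\mathbb E_\Omega Z_l\rangle-t^2\varepsilon^2\|\widehat Z\|^2\Big)\le1.$$
Apply the Gibbs principle, average over the sample, and use (11). The $\nu$-expectation of the first term is at most $K/t+4t\varepsilon M$. At $t=\varepsilon^{-1/2}$, this is at most $5\sqrt\varepsilon M$.

**Step 5: the second term of (12).** For $j\in I_l$, put $H_j=\sum_{i\in I_k}z_i\|\Delta_i\xi_j\|^2$. For a fixed sample, $H_j$ depends only on $U_{N_j}$. By Cauchy–Schwarz and (9), the second term is at most
$$V_k^{1/2}\Big(\widetilde{\mathbb E}\sum_{j\in I_l}z_jH_j\Big)^{1/2}.\tag{13}$$

First consider the mean of $H_j$. In the orthogonal Hoeffding decomposition of a function of $U$, the operator $\mathbb E_{\Omega\cup N_i}-\mathbb E_{N_i}$ retains the components indexed by sets contained in $\Omega\cup N_i$ but not in $N_i$. Retaining a given component requires a given origin outside $N_i$ to lie in $\Omega$. This has probability at most $\varepsilon$. Hence
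$$\widetilde{\mathbb E}\,\mathbb EH_j\le\varepsilon\sum_{i\in I_k}z_i\,\mathbb E\|\Pi_{N_i}\xi_j\|^2\le\varepsilon\,\mathbb E\|\xi_j\|^2.\tag{14}$$

Next consider its exponential moment. Define
$$G_\Omega=\varepsilon^{-2}\sum_{i\in I_k}z_i\,\mathbb E_{\Omega\cup N_i}\|\Pi_{N_i}\xi_j\|^2.$$
Given $U_\Omega$, this is a packing-weighted sum of $[0,1]$-valued functions of the $U_{N_i}$. Let $\zeta=\varepsilon^{-2}\mathbb E_\Omega\|\xi_j\|^2\in[0,1]$. By (3) and (9), $\mathbb E_\Omega e^{G_\Omega}\le e^{2\zeta}\le1+7\zeta$. The same holds with $\emptyset$ in place of $\Omega$. Jensen's inequality gives $H_j/(4\varepsilon^2)\le(G_\Omega+G_\emptyset)/2$, so
$$\mathbb E\big(e^{H_j/(4\varepsilon^2)}-1\big)\le7\varepsilon^{-2}\,\mathbb E\|\xi_j\|^2.\tag{15}$$

Apply (4) with $f_j=H_j/(4\varepsilon)$, using $e^{\varepsilon x}-1\le\varepsilon x+\varepsilon^2(e^x-1)$ for $x\ge0$. By (14) and (15),
$$\widetilde{\mathbb E}\,\mathbb E_\nu\sum_{j\in I_l}z_jH_j\le4\varepsilon K+29\varepsilon\,\mathbb EV_l\le29\varepsilon M.$$
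By (11) and (13), the $\nu$-expectation of the second term is at most $C\sqrt\varepsilon M$.

**Step 6: the third term of (12).** We have $\|Z\|^2\le2\sum_{k\le l}\langle Z_k,Z_l\rangle$ and $\sum_l(l+1)\sqrt{\varepsilon_l}<\infty$. Summing (12) and using nonnegativity gives
$$\mathbb E_\nu\|Z\|^2\le CM+2\sum_iz_i\,\mathbb E_\nu h_i,\qquad h_i:=\langle\xi_i,\mathbb E_{N_i}Z\rangle.\tag{16}$$
Under $\mu$, we have $\sum_iz_i\mathbb Eh_i=\mathbb E\|Z\|^2\le M$.

Let $K_i=\mathrm{KL}_{N_i}(\nu)$ and $M_i=D(S\cap N_i)+K_i$. The function $h_i$ depends only on $U_{N_i}$, and
$$h_i^2\le\varepsilon_{k_i}^2\,\mathbb E_{N_i}\|\Pi_{N_i}Z\|^2.$$
Apply (10) to the set $S\cap N_i$ and the measure $\nu_{N_i}\otimes\mu_{O\setminus N_i}$, whose relative entropy is $K_i$. It shows that $\mathbb E_\nu h_i^2\le\varepsilon_{k_i}^2\rho M_i$. The same bound holds for $\mathbb Eh_i^2$.

The quantity $\int(\sqrt{d\nu_{N_i}}-\sqrt{d\mu_{N_i}})^2$ is at most $K_i$. Cauchy–Schwarz therefore gives
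$$\mathbb E_\nu h_i-\mathbb Eh_i\le K_i^{1/2}\big(2\mathbb E_\nu h_i^2+2\mathbb Eh_i^2\big)^{1/2}\le2\varepsilon_{k_i}\sqrt\rho\,M_i.$$
By (5) and additivity of $D$, we have $\sum_{i\in I_k}z_iM_i\le M$ for each $k$. Since $\sum_k\varepsilon_k<\infty$, (16) yields $\mathbb E_\nu\|Z\|^2\lesssim\sqrt\rho\,M$. As $S$ and $\nu$ were arbitrary, $\rho\lesssim\sqrt\rho$. ∎

### A.3 Proof of Proposition 2

**Step 1: Brownian representation.** Let $X$ be a Brownian motion on $[0,n]$. Each $U_o$ has the law of a measurable function of the increments of $X$ on $(o-1,o]$, so we may take $U_o$ to be those increments.

Apply Itô's representation theorem to the concatenation of the intervals belonging to $N_i$. It gives
$$\mathbf 1_{F_i}=p_i+\int_0^na_i\,dX,$$
where $a_i=\Pi_{N_i}a_i$ is adapted and determined by $U_{N_i}$. Let $m_i(t)=\mathbb P(F_i\mid\mathcal F_t)$ and $L_i=\log(e/p_i)\ge1$. Then
$$\mathbb E\big[\|a_i\|^2e^{\|a_i\|^2}\big]\le2p_i,\qquad\mathbb E\int_0^n\frac{a_i^2}{m_i}\,dt\le2p_iL_i,\qquad\mathbb E\|a_i\|^{4/3}\lesssim p_i.\tag{17}$$

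For the first bound, note that $\mathbb E[\int_t^na_i^2\mid\mathcal F_t]=m_i(t)(1-m_i(t))\le\frac14$. Induction on the identity
$$\Big(\int_t^na_i^2\Big)^r=r\int_t^n\Big(\int_s^na_i^2\Big)^{r-1}a_i(s)^2\,ds,$$
with conditional expectations, gives $\mathbb E\|a_i\|^{2r}\le r!\,4^{1-r}p_i$ for integers $r\ge1$. Now sum the exponential series.

For the second, apply Itô's formula to $(m_i+\eta)\log(m_i+\eta)$ and let $\eta\downarrow0$, with the convention $0/0=0$. The third follows from the Burkholder–Davis–Gundy and Doob inequalities, since $\mathbb E|\mathbf 1_{F_i}-p_i|^{4/3}\le2p_i$.

Put $\delta_i=2^{-k_i}$, $\xi_i=\delta_i|a_i|$, and $Z=\sum_iz_i\xi_i$. Let $Z_l$ and $W_l$ be the contributions of scale $l$ to $Z$ and $W$, and let $Z_{\ge l}=\sum_{l'\ge l}Z_{l'}$. Define the additive set functions
$$D(S)=\mathbb E\|\Pi_SZ\|^2,\qquad w_l(S)=\sum_{j:k_j=l}z_j\,\mathbb E\big[\|\Pi_S\xi_j\|^2e^{\|a_j\|^2}\big],\qquad w=\sum_lw_l.$$
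By (17), $w_l(O)\le2W_l$.

The next two steps show that $D(O)\lesssim W$. Start from
$$D(O)\le2\sum_iz_i\,\mathbb E\langle\xi_i,Z_{\ge k_i}\rangle.\tag{18}$$
For each $i$, split the scales at $l_i=k_i+\lceil\log_2L_i\rceil$.

**Step 2: distant scales.** Let $\nu_i=\mu(\cdot\mid F_i)$, so that $\mathrm{KL}(\nu_i)\le L_i$. Let $G=\Pi_{N_i}Z_{\ge l_i}$. Since $G$ is adapted, $\mathbb E\int m_iG^2\,dt=p_i\,\mathbb E_{\nu_i}\|G\|^2$. Cauchy–Schwarz and the second bound in (17) give
$$\mathbb E\langle\xi_i,G\rangle\le\delta_ip_i\big(2L_i\,\mathbb E_{\nu_i}\|G\|^2\big)^{1/2}.$$

Apply Lemma 3 to the vectors $\Pi_{N_i}\xi_j$ with $k_j\ge l_i$, using scales $k_j-l_i$ and $b=2^{-l_i}$. Since $0\le G\le\Pi_{N_i}Z$ and $b^2L_i\le\delta_i^2/L_i$,
$$\mathbb E_{\nu_i}\|G\|^2\lesssim D(N_i)+w(N_i)+\delta_i^2/L_i.$$
Sum over $i$, and use Cauchy–Schwarz followed by condition (b):
$$\begin{aligned}\sum_iz_i\,\mathbb E\langle\xi_i,Z_{\ge l_i}\rangle&\lesssim W+W^{1/2}\Big(\sum_iz_ip_iL_i\,[D(N_i)+w(N_i)]\Big)^{1/2}\\&\le W+W^{1/2}\big(D(O)+2W\big)^{1/2}.\end{aligned}\tag{19}$$

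**Step 3: nearby scales.** Let $k_i\le l<l_i$, so that $2^{l-k_i}<L_i$. Put $v=w_l(N_i)$. By (9),
$$\|\Pi_{N_i}Z_l\|^2\le\sum_{j:k_j=l}z_j\|\Pi_{N_i}\xi_j\|^2.$$
The right side has mean at most $v$. By (6), its variance is at most $4^{-l}v$. Thus $\mathbb E\|\Pi_{N_i}Z_l\|^4\le v^2+4^{-l}v$. Hölder's inequality and the third bound in (17) give
$$\begin{aligned}\mathbb E\langle\xi_i,Z_l\rangle&\lesssim\delta_ip_i^{3/4}\big(v^{1/2}+2^{-l/2}v^{1/4}\big)\\&=p_i^{1/4}(p_i\delta_i^2)^{1/2}v^{1/2}+2^{-(l-k_i)/2}(p_i\delta_i^2)^{3/4}v^{1/4}\\&\lesssim2^{-(l-k_i)/2}\,(p_i\delta_i^2+v).\end{aligned}$$
The last line uses $p_i^{1/4}\lesssim L_i^{-1/2}$. By condition (a),
$$\sum_iz_i\sum_{k_i\le l<l_i}\mathbb E\langle\xi_i,Z_l\rangle\lesssim\sum_{k\le l}2^{-(l-k)/2}(W_k+2W_l)\lesssim W.\tag{20}$$
Since $D(O)$ is finite, (18)–(20) imply $D(O)\lesssim W$.

**Step 4: conclusion.** Lemma 3 with $b=1$ now gives a universal $C_1$ such that
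$$\mathbb E_\nu\|Z\|^2\le C_1\big(W+\mathrm{KL}(\nu)\big)\quad\text{for all }\nu.$$
By the Gibbs principle, $\mathbb E\exp(\|Z\|^2/C_1)\le e^W$.

The variable $T$ is the stochastic integral of $\sum_is_iz_i\delta_ia_i$. Its quadratic variation $Q$ is therefore at most $\|Z\|^2$. Suppose $2C_1\lambda^2\le1$. Cauchy–Schwarz, the exponential supermartingale, and Jensen's inequality give
$$\mathbb Ee^{\lambda T}\le\big(\mathbb Ee^{2\lambda T-2\lambda^2Q}\big)^{1/2}\big(\mathbb Ee^{2\lambda^2Q}\big)^{1/2}\le\big(\mathbb Ee^{Q/C_1}\big)^{C_1\lambda^2}\le e^{C_1\lambda^2W}.$$
∎
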